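\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intt}{int}

\theoremstyle{plain}
\newtheorem*{NTEO}{Theorem}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{lemma}[Teo]{Lemma}
\newtheorem{prop}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{remark}[Teo]{Remark}
\numberwithin{equation}{section}

\title[Convex stationary double and triple bubbles]{Convex stationary double and triple bubbles: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

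\begin{abstract}
We give a short proof of the De Rosa--Tione classification of stationary double and triple bubbles with convex chambers. It covers triple bubbles in $\R^n$ for every $n\ge3$, and shows that all the curved walls are spherical.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 49Q05, 49Q20, 52A20, 53A10.}

\section{Introduction}

In the $k$-bubble problem one looks for $k$ disjoint regions of $\R^n$, with prescribed volumes, whose walls have the smallest total area. The standard $k$-bubble was conjectured in \cite{SM} to be the only solution when $k\le n+1$. For $k=2$ this was proved by Foisy--Alfaro--Brock--Hodges--Zimba \cite{FABHZ} in the plane, by Hutchings--Morgan--Ritor\'e--Ros \cite{HMRR} in $\R^3$ and by Reichardt \cite{Re} in all dimensions. Milman--Neeman \cite{MN} settled the range $k\le\min\{4,n\}$. Among the recent preprints on the conjecture, Wang \cite{Wa} treats $k\le n$ and Xu \cite{Xu} treats $k\le n+1$.

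These results concern minimizers, and much less is known about critical points. For $k=1$ they are described by Alexandrov's theorem, which Delgadino--Maggi \cite{DM} extended to sets of finite perimeter. Assuming that the bubbles are convex, De Rosa--Tione \cite{DT} classified the critical points for $k=2$ in $\R^n$ and for $k=3$ in $\R^3$. We know of no other proof of their theorem. Here we prove it in the following form.

\begin{NTEO}
Let $k\in\{2,3\}$ and $n\ge k$. A stationary $k$-bubble in $\R^n$ made of bounded convex sets is one of the following:
\begin{itemize}
\item for $k=2$:
\begin{itemize}
\item two disjoint balls, which may touch;
\item a standard double bubble with flat interface;
\end{itemize}
\item for $k=3$:
\begin{itemize}
\item three disjoint balls, which may touch;
\item a standard double bubble with flat interface and a disjoint ball, which may touch it;
\item a chain triple bubble (Definition \ref{d:triple});
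\item a standard triple bubble with flat interfaces (Definition \ref{d:triple}).
\end{itemize}
\end{itemize}
\end{NTEO}

The statement is stronger than that of \cite{DT} in two respects. Triple bubbles are allowed in every dimension $n\ge3$. Moreover, the middle bubble of a chain is always a truncated ball, whereas \cite{DT} leaves open the possibility of an unduloid or a nodoid between parallel interfaces.

The proof runs as follows. To each bubble we attach a \emph{deficit}: the area of its outer wall, plus half the area of its interfaces, minus a multiple of its volume. Stationarity under dilations says that the deficits add up to zero. A Heintze--Karcher argument shows that a deficit is nonnegative, and vanishes only for a truncated ball, provided that the bubble has at most one neighbor or the three bubbles have a common boundary point. Three mutually adjacent bubbles do have such a point, since otherwise we could construct a triangle with no acute angle. This leaves only a chain with disjoint interfaces. There Minkowski's formula shows that the end bubbles have zero deficit, and the middle one is determined by analytic continuation.

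Each outer wall is a capillary hypersurface in a half-space, a slab or a wedge. In \cite{DT} its smoothness up to the contact line is obtained from free boundary theory. The possible positions of the separating planes are then examined one by one, using moving planes, the theorems of McCuan and Park on annuli in a wedge, the regularity of capillary surfaces at corners, and the Hopf differential. None of these tools is needed here. Our inequality follows the method of Heintze--Karcher \cite{HK} and Montiel--Ros \cite{MR}, with the balls of moving center that Jia--Wang--Xia--Zhang \cite{JWXZ} introduced for capillary hypersurfaces; see also \cite{MMY,XZ}. A remark in \cite{DT}, credited there to a referee, already observes that \cite{JWXZ} can replace one of the subcases. The theorems of \cite{JWXZ,MMY} assume smoothness up to the boundary, and that of \cite{XZ} assumes a smooth contact line. We prove the inequality directly, because for a convex set one suitable supporting hyperplane at each contact point is enough.

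We also borrow several ideas from \cite{DT}: the exclusion of flat pieces from the outer walls, the blow-up derivation of the $120$ degree condition, the curvature bound given by convexity, and the gluing of a sphere to an outer wall. The dilation identity is combined there with a Heintze--Karcher inequality in the case of bubbles without interfaces. What we add is the use of this combination for clusters with interfaces, together with Lemmas \ref{l:support} and \ref{l:triangle}, which make it possible. No result of \cite{DT}, and no theorem on capillary surfaces, is used as an input.

Section \ref{s:not} fixes the notation and lists the classical facts we use. Section \ref{s:pre} contains the contact angle condition and the inequality for the deficit. Sections \ref{s:two} and \ref{s:three} treat $k=2$ and $k=3$. The Lagrange multipliers are produced in Appendix \ref{s:app}.

\section{Notation}\label{s:not}

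\subsection{Sets and varifolds}
We write $B_r(x)$ for an open ball, $|E|$ for Lebesgue measure and $\Ha$ for Hausdorff measure. Integrals over hypersurfaces and their boundaries are taken with respect to the Hausdorff measure of the corresponding dimension. The multiplicity one varifold carried by an $(n-1)$-rectifiable set $M$ is $\vf M$, and its first variation is
\[
\delta\vf M(g)=\int_M\dv_Mg,\qquad g\in C_c^\infty(\R^n,\R^n).
\]
Mean curvature is the sum of the principal curvatures, and is positive on the boundary of a ball.

\subsection{Convex sets}
If $K$ is closed and convex and $x\in K$, the tangent cone $T_xK$ is the closure of $\bigcup_{r>0}(K-x)/r$. It is polar to the cone of outer normals at $x$, and it is the same at all relative interior points of any given convex subset of $K$. A boundary point is \emph{regular} if it has exactly one outer unit normal. If $K$ has interior points, then $\partial K$ is locally the graph of a convex Lipschitz function, and its regular points are dense. For a convex set $F$ of dimension $n-1$, the symbols $\partial F$ and $\intt F$, as well as normals and regular points, refer to the hyperplane containing $F$.

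We use three classical facts.
\begin{enumerate}[(F1)]
\item If closed convex sets $K_h$ converge locally in Hausdorff distance to a set $K$ with interior points, then $\vf{\partial K_h}\to\vf{\partial K}$ as varifolds. Indeed, the gradients of the local graph functions converge boundedly and almost everywhere \cite[Theorem 24.5]{Ro}.
\item If $K$ has interior points, its cone of outer normals at $x\in\partial K$ is generated by the limits of the unit normals at regular points tending to $x$ \cite[Theorem 25.6]{Ro}.
\item A Lipschitz weak solution of $\dv\big(Df/\sqrt{1+|Df|^2}\big)=\mathrm{const}$ in an open set is real analytic there \cite[Chapter 5]{Mo}.
\end{enumerate}

\section{Stationary $k$-bubbles with convex chambers}\label{s:pre}

From now on $k\in\{2,3\}$, $n\ge k$, and $E_1,\dots,E_k\subset\R^n$ are pairwise disjoint, nonempty, bounded, open and convex. Set
\[
K_i=\overline{E_i},\qquad F_{ij}=K_i\cap K_j\quad(i\ne j),\qquad S_i=\partial K_i\setminus\bigcup_{j\ne i}K_j,\qquad\Gamma=\bigcup_i\partial K_i .
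\]
Let $Z=K_1\cap K_2\cap K_3$ if $k=3$, and $Z=\emptyset$ if $k=2$. We call $S_i$ the \emph{outer wall} of $E_i$, and denote by $\nu_i$ the outer unit normal of $K_i$.

The convex set $F_{ij}$ lies in a hyperplane separating $E_i$ from $E_j$. If it has dimension $n-1$, we call it an \emph{interface}, say that $E_i$ and $E_j$ are \emph{neighbors}, and write $i\sim j$. In this case $\pi_{ij}$ is the hyperplane of $F_{ij}$, $d_{ij}$ is the signed distance from $\pi_{ij}$ which is negative on $E_i$, and $N_{ij}=\nabla d_{ij}$. Near a point of $\intt F_{ij}$ the sets $K_i$ and $K_j$ fill two complementary half-balls. Hence $Z$ is a convex subset of $\partial F_{ij}$; in particular $\dim Z\le n-2$ and $Z\ne\partial F_{ij}$.

Up to an $\Ha$-null set, $\Gamma$ is therefore the disjoint union of the outer walls and the interfaces. The varifold of the cluster, in which every wall is counted once, is
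\begin{equation}\label{e:V}
V=\vf\Gamma=\sum_i\vf{\partial K_i}-\sum_{i<j,\ i\sim j}\vf{F_{ij}}.
\end{equation}
As in \cite{DT}, the cluster is \emph{stationary} if $\delta V(g)=0$ for every $g\in C^\infty_c(\R^n,\R^n)$ whose flow preserves all the volumes $|E_i|$.

\begin{prop}\label{p:mult}
If the cluster is stationary, there are $\lambda_1,\dots,\lambda_k\in\R$ such that
\begin{equation}\label{e:stat}
\delta V(g)=\sum_i\lambda_i\int_{\partial K_i}g\cdot\nu_i\qquad\text{for all }g\in C_c^\infty(\R^n,\R^n).
\end{equation}
\end{prop}

The proof is in Appendix \ref{s:app}. Until then we assume \eqref{e:stat}.

\subsection{Outer walls and interfaces}

\begin{lemma}\label{l:wall}
Each $S_i$ is a nonempty, connected, analytic hypersurface with mean curvature $\lambda_i>0$ and principal curvatures in $[0,\lambda_i]$. If $i\sim j$, then $\lambda_i=\lambda_j$.
\end{lemma}

\begin{proof}
Near a point of $S_i$, \eqref{e:stat} is the weak constant mean curvature equation for a Lipschitz graph, so (F3) applies. The principal curvatures are nonnegative and their sum is $\lambda_i$. For $g$ supported near a point of $\intt F_{ij}$, \eqref{e:stat} reads $0=(\lambda_i-\lambda_j)\int_{F_{ij}}g\cdot N_{ij}$, whence $\lambda_i=\lambda_j$.

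Identify $\partial K_i$ with a sphere by radial projection from a point of $E_i$. A nonempty compact convex subset of $\partial K_i$ becomes a spherically convex subset of an open hemisphere. Its complement is contractible, being star-shaped about the antipode of any point of the subset. This shows that $S_i$ is nonempty and connected if $k=2$. If $k=3$, then $S_i=U\cap U'$ with $U=\partial K_i\setminus F_{ij}$ and $U'=\partial K_i\setminus F_{im}$, where $\{i,j,m\}=\{1,2,3\}$. Each of $U$, $U'$ and $U\cup U'=\partial K_i\setminus Z$ is contractible or is a sphere of dimension at least $2$. By the Mayer--Vietoris sequence, $S_i$ is nonempty and connected.

If $\lambda_i=0$, then $S_i$ lies in a hyperplane, and $\partial K_i$ is covered by $k\le n$ supporting hyperplanes. This is impossible, because a bounded polytope has at least $n+1$ facets.
\end{proof}

Rescale \eqref{e:stat} about a point $x\in\Gamma$. The right-hand side vanishes in the limit, so by \eqref{e:V} and (F1) the varifold
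\[
W_x=\sum_{i:\ x\in K_i}\vf{\partial T_xK_i}-\sum_{i<j,\ i\sim j:\ x\in F_{ij}}\vf{T_xF_{ij}}
\]
has zero first variation. We need this only when $W_x$ is a sum of half-hyperplanes with a common boundary. In that case the divergence theorem gives the \emph{balancing condition}: their unit conormals add up to zero.

\begin{lemma}\label{l:face}
If $i\sim j$, then $K_i\cap\pi_{ij}=F_{ij}$.
\end{lemma}

\begin{proof}
Let $G=K_i\cap\pi_{ij}$. Since $\lambda_i>0$, the flat set $\intt G$ does not meet $S_i$. So if $G\ne F_{ij}$, then $E_i$ has a second neighbor $E_m$ with $G=F_{ij}\cup F_{im}$. These two convex sets have disjoint interiors, hence they are the two pieces into which some $(n-2)$-plane $P$ cuts $G$.

Take $x\in P\cap\intt G$. Then $T_xK_i$ is a half-space. In the opposite half-space lie $T_xK_j$ and $T_xK_m$, which are wedges with edge $P-x$ and with disjoint nonempty interiors. Their first faces are $T_xF_{ij}$ and $T_xF_{im}$, so their second faces point strictly to the side of $N_{ij}$. Thus $W_x$ consists of a hyperplane and one or two half-hyperplanes pointing strictly to one side of it. This violates the balancing condition.
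\end{proof}

In particular, distinct interfaces of $E_i$ lie in distinct hyperplanes. The open set
\[
C_i=\bigcap_{j\sim i}\{d_{ij}<0\}\supset E_i
\]
is thus $\R^n$, a half-space, a slab or a wedge. By Lemma \ref{l:face}, $S_i\subset\partial K_i\cap C_i$. The difference consists of contact points with bubbles that are not neighbors of $E_i$, so it is $\Ha$-null and $S_i$ is dense in $\partial K_i\cap C_i$. Consequently,
\begin{equation}\label{e:ball}
\text{if an open ball $B$ meets $E_i$ and misses $S_i$, then $B\cap C_i\subset E_i$,}
\end{equation}
because $B\cap C_i$ is connected and does not meet $\partial E_i$.

\subsection{The contact angle}

Fix $i$ and a point $o\in E_i$. Let $\rho:\R^n\setminus E_i\to\partial K_i$ be the radial projection from $o$, which is Lipschitz. By the curvature bound of Lemma \ref{l:wall} there is a constant $M$ such that
\begin{equation}\label{e:lip}
\text{$\nu_i\circ\rho$ is $M$-Lipschitz on every segment that $\rho$ maps into $S_i$.}
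\end{equation}
This estimate takes the place of boundary regularity theory.

\begin{lemma}\label{l:angle}
Let $i\sim j$ and $x\in\partial F_{ij}\setminus Z$. Then $x\in\overline{S_i}$, the set $F_{ij}$ has a unique outer unit normal $u(x)$ at $x$, and
\begin{equation}\label{e:angle}
\lim_{S_i\ni z\to x}\nu_i(z)=\tfrac{\sqrt3}2\,u(x)+\tfrac12\,N_{ij}.
\end{equation}
In particular this vector is an outer normal of $K_i$ at $x$.
\end{lemma}

\begin{proof}
Write $F$, $\pi$, $N$ for $F_{ij}$, $\pi_{ij}$, $N_{ij}$. Near $x$ we have $\partial K_i=S_i\cup F$, so $\rho$ locally parametrizes $S_i$ by $\pi\setminus F$. The latter has Lipschitz boundary, and $\nu_i\circ\rho$ has bounded gradient by \eqref{e:lip}. Hence the limit in \eqref{e:angle} exists and depends continuously on $x$. Call it $\nu_i(x)$. By (F2),
\begin{equation}\label{e:cone}
T_xK_i=\{v:\ v\cdot N\le0,\ v\cdot\nu_i(x)\le0\}.
\end{equation}

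Suppose that $x$ is a regular point of $\partial F$. Then $T_xF$ is a half-hyperplane, and each of the convex cones $T_xK_i$ and $T_xK_j$ is bounded by $T_xF$ and one more half-hyperplane with the same boundary. So $W_x$ consists of three half-hyperplanes. By the balancing condition they meet at $120$ degrees, which gives \eqref{e:angle}. Thus $u=(2\nu_i-N)/\sqrt3$ at regular points. The right-hand side is continuous on $\partial F\setminus Z$, so by (F2), applied to $F$, all points of $\partial F\setminus Z$ are regular.
\end{proof}

At points of $Z$ we need only one good supporting hyperplane.

\begin{lemma}\label{l:support}
\leavevmode
\begin{enumerate}[\rm(a)]
\item At every $x\in\overline{S_i}$ there is an outer unit normal $\nu$ of $K_i$ such that $\nu\cdot N_{ij}=\frac12$ whenever $j\sim i$ and $x\in\pi_{ij}$.
\item If $E_i$ has at most one neighbor, or if $Z\ne\emptyset$, there is $a\in\R^n$ with $|a|\le1$ and $a\cdot N_{ij}=\frac12$ for all $j\sim i$.
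\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are trivial if $E_i$ has no neighbor. Since $\overline{S_i}\cap\pi_{ij}\subset\partial F_{ij}$, Lemmas \ref{l:face} and \ref{l:angle} give (a) when $x\notin Z$. To treat $x\in Z$, let $m$ denote the third index.

\smallskip\noindent
\emph{Case 1: $E_j$ is the only neighbor of $E_i$.} For (b) take $a=N_{ij}/2$. If $\dim Z<n-2$, then $\partial F_{ij}\setminus Z$ is dense in $\partial F_{ij}$, and (a) follows by taking limits of normals.

If $\dim Z=n-2$, then $F_{im}$, which contains $Z$ and has dimension at most $n-2$, lies in the affine hull of $Z$ and hence in $\pi_{ij}$. Therefore $\partial K_i=S_i\cup F_{ij}$, and the first paragraph of the preceding proof applies at every point of $\partial F_{ij}$. The continuous function $\nu_i\cdot N_{ij}$ on $\partial F_{ij}$ equals $\frac12$ outside $Z$. By \eqref{e:cone} it is constant on the relative interior of $Z$, hence on $Z$. As $n\ge3$, the set $\partial F_{ij}$ is connected, so the function is identically $\frac12$.

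\smallskip\noindent
\emph{Case 2: $E_j$ and $E_m$ are neighbors of $E_i$, and $Z\neq\emptyset$.} Now $C_i$ is a wedge with edge $L=\pi_{ij}\cap\pi_{im}$, and we have $Z=K_i\cap L$ and $S_i=\partial K_i\cap C_i$. Near a point interior to $Z$ in $L$, convexity forces $K_i$ to coincide with $\overline{C_i}$, so such a point is not in $\overline{S_i}$. Let then $x$ be a boundary point of $Z$ in $L$. At least one exists, because $Z$ is compact and $\dim L\ge1$.

Choose $w_h\in L\setminus Z$ and $q_h\in\intt F_{ij}$, both tending to $x$. The segment from $w_h$ to $q_h$ first meets $K_i$ at a point $x_h\in\partial F_{ij}\setminus Z$. Before that it lies in $\overline{C_i}\setminus K_i$, which $\rho$ maps into $S_i$. By \eqref{e:lip} and \eqref{e:angle} at $x_h$,
\[
\big|\nu_i(\rho(w_h))\cdot N_{ij}-\tfrac12\big|\le M|w_h-q_h|\to0.
\]
The same argument applies to $N_{im}$, with the same points $w_h$. Any limit point $\nu$ of $\nu_i(\rho(w_h))$ therefore satisfies (a), and $a=\nu$ satisfies (b).
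\end{proof}

\subsection{A capillarity inequality}

Set $R_i=(n-1)/\lambda_i$, and define the \emph{deficit} of $E_i$ by
\[
D_i=\Ha(S_i)+\frac12\sum_{j\sim i}\Ha(F_{ij})-\frac n{R_i}|E_i|.
\]
Taking $g(x)=x$ near the cluster in \eqref{e:stat} gives $(n-1)\Ha(\Gamma)=n\sum_i\lambda_i|E_i|$, that is,
\begin{equation}\label{e:sum}
\sum_iD_i=0.
\end{equation}

We say that $E_i$ is \emph{round} if $E_i=B_{R_i}(c_i)\cap C_i$ for a point $c_i$ with $d_{ij}(c_i)=-R_i/2$ for all $j\sim i$. If two neighbors are round, their radii agree and both centers project to the center of the disk $F_{ij}$, so $c_j=c_i+R_iN_{ij}$. Hence, if all the bubbles are round,
\begin{equation}\label{e:vor}
\begin{gathered}
E_i=\{x\in B_{R_i}(c_i):\ |x-c_i|<|x-c_j|\text{ for all }j\sim i\},\\
R_i=R_j=|c_i-c_j|\quad\text{whenever }i\sim j.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:round}
If a nonempty open subset of $S_i$ lies on a sphere, then $E_i$ is round.
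\end{lemma}

\begin{proof}
The sphere has mean curvature $\lambda_i$, so it bounds a ball $B=B_{R_i}(c_i)$. Since $S_i$ is connected and analytic, $S_i\subset\partial B$. By convexity $\nu_i(x)=(x-c_i)/R_i$ on $S_i$, and \eqref{e:ball} gives $B\cap C_i\subset E_i$.

Again by \eqref{e:ball}, $K_i$ coincides with $\overline{C_i}$ near every point of $K_i\setminus\overline{S_i}$. Being an intersection of at most $n-1$ half-spaces, $\overline{C_i}$ is a union of lines. So the extreme points of $K_i$ lie in $\overline{S_i}$, whence $K_i\subset\overline B$ and $E_i=B\cap C_i$. Finally, \eqref{e:angle} at any point of $\partial F_{ij}\setminus Z$ gives $d_{ij}(c_i)=-R_i/2$.
\end{proof}

The next proof adapts the covering argument of \cite{MR,JWXZ}.

\begin{prop}\label{p:HK}
Suppose that $E_i$ has at most one neighbor, or that $Z\ne\emptyset$. Then $D_i\ge0$, and if $D_i=0$ then $E_i$ is round.
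\end{prop}

\begin{proof}
Take $a$ from Lemma \ref{l:support}(b) and fix $y\in E_i$. For $t>0$ the ball $B_t(y-ta)$ meets $E_i$, because its closure contains $y$. Its intersection with $C_i$ contains $B_{t/2}(y-ta)$, because $d_{ij}(y-ta)<-t/2$. By \eqref{e:ball} it must meet $S_i$ when $t$ is large. By continuity there is $t>0$ with $\dist(y-ta,\overline{S_i})=t$. Put $B=B_t(y-ta)$. Then $B\cap C_i\subset E_i$, and there is a point $x\in\partial B\cap\overline{S_i}$. The outer unit normal of $B$ at $x$ is $b=a+(x-y)/t$.

We claim that $x\in C_i$. Otherwise the set $J=\{j\sim i:\ x\in\pi_{ij}\}$ is nonempty, and
\[
b\cdot N_{ij}=\tfrac12-d_{ij}(y)/t>\tfrac12\qquad\text{for }j\in J.
\]
Let $\nu$ be the normal given by Lemma \ref{l:support}(a). Then $\nu\neq b$, and $v=\nu-b$ satisfies
\[
v\cdot b<0,\qquad v\cdot N_{ij}<0\quad(j\in J),\qquad v\cdot\nu>0.
\]
The first two inequalities give $x+\eps v\in B\cap C_i\subset E_i$ for small $\eps>0$. The third then contradicts the fact that $\nu$ is an outer normal of $K_i$ at $x$. This proves the claim.

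Thus $K_i$ contains the part of $B$ near $x$, and $b$ is its only outer unit normal at $x$. If $x\notin S_i$, then $x\in F_{im}$ for some $m\neq i$ with $\dim F_{im}\le n-2$, and $b$ must be the normal $N$ of a fixed hyperplane separating $E_i$ from $E_m$. In this case $y$ belongs to the Lebesgue null set $F_{im}+\R(N-a)$. If $x\in S_i$, then $b=\nu_i(x)$ and the principal curvatures $\kappa_1,\dots,\kappa_{n-1}$ at $x$ are at most $1/t$. Hence almost all of $E_i$ is covered by the map
\[
(x,t)\mapsto x-t(\nu_i(x)-a),\qquad x\in S_i,\quad0<t\le\tau(x):=\frac1{\max_s\kappa_s(x)}.
\]
Its Jacobian is $(1-a\cdot\nu_i)\prod_s(1-t\kappa_s)\ge0$, and $\tau\le R_i$. The area formula and the arithmetic-geometric mean inequality give
\begin{equation}\label{e:HK}
|E_i|\le\int_{S_i}(1-a\cdot\nu_i)\int_0^{\tau}\Big(1-\frac t{R_i}\Big)^{n-1}dt\le\frac{R_i}n\int_{S_i}(1-a\cdot\nu_i).
\end{equation}
Since $\int_{\partial K_i}a\cdot\nu_i=0$, the last integral equals $\Ha(S_i)+\frac12\sum_{j\sim i}\Ha(F_{ij})$. So $D_i\ge0$.

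If $D_i=0$, then \eqref{e:HK} forces $\tau=R_i$ on the open subset $\{\nu_i\ne a\}$ of $S_i$, which is nonempty because $\lambda_i>0$. All principal curvatures equal $1/R_i$ there, so $x-R_i\nu_i(x)$ is locally constant, and Lemma \ref{l:round} applies.
\end{proof}

\section{Double bubbles: $k=2$}\label{s:two}

\begin{Teo}\label{t:two}
Let $n\ge2$, and let $E_1,E_2$ satisfy \eqref{e:stat}. Then they are two disjoint balls, or they form a standard double bubble with flat interface.
\end{Teo}

\begin{proof}
Each bubble has at most one neighbor. By Proposition \ref{p:HK} and \eqref{e:sum}, both deficits vanish and both bubbles are round. If they are not neighbors, they are balls. Otherwise \eqref{e:vor} describes two congruent spherical caps meeting a flat disk at $120$ degrees.
\end{proof}

\begin{remark}
Any two disjoint balls satisfy \eqref{e:stat}. The equality of their volumes, which appears in \cite[Theorem 4.1]{DT} but not in the main theorem of that paper, therefore has to be omitted.
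\end{remark}

\section{Triple bubbles: $k=3$}\label{s:three}

\begin{Def}\label{d:triple}
Three disjoint sets of the form \eqref{e:vor} are a \emph{chain triple bubble} if exactly two of the three pairs are neighbors. They are a \emph{standard triple bubble with flat interfaces} if all three pairs are neighbors.
\end{Def}

In a chain the end bubbles are balls cut by one hyperplane, the middle bubble is a ball cut by both hyperplanes, the interfaces are disks, and all contact angles are $120$ degrees. In the standard triple bubble the centers form an equilateral triangle of side $R_1$. So the bubbles are congruent pieces of balls in three wedges of opening $120$ degrees, whose common edge meets the balls. For $n=3$ these configurations thus satisfy \cite[Definitions 5.1 and 5.2]{DT}, respectively.

\begin{Teo}\label{t:three}
Let $n\ge3$, and let $E_1,E_2,E_3$ satisfy \eqref{e:stat}. Then all three bubbles are round. According as the number of pairs of neighbors is $0$, $1$, $2$ or $3$, the cluster consists of three balls, a standard double bubble and a ball, a chain triple bubble, or a standard triple bubble.
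\end{Teo}

\subsection{Three mutual neighbors}

\begin{lemma}\label{l:triangle}
If all three pairs are neighbors, then $Z\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $Z=\emptyset$. Choose $p_1\in F_{23}$, $p_2\in F_{13}$, $p_3\in F_{12}$ minimizing
\[
Q=|p_1-p_2|^2+|p_2-p_3|^2+|p_3-p_1|^2.
\]
Then $Q>0$. Set $v=p_2-p_3$ and $w=p_1-p_3$. We claim that $v\cdot w\le0$.

Since $p_2\in K_1$ and $p_1\in K_2$, we can write $v=v'-\beta N_{12}$ and $w=w'+\gamma N_{12}$, with $\beta,\gamma\ge0$ and $v',w'$ parallel to $\pi_{12}$. Then $v\cdot w=v'\cdot w'-\beta\gamma$, and the claim is clear if $v'+w'=0$. Otherwise, minimality with respect to $p_3$ says that $u=(v'+w')/|v'+w'|$ is an outer normal of $F_{12}$ at $p_3$. By Lemma \ref{l:angle}, $\sqrt3u+N_{12}$ and $\sqrt3u-N_{12}$ are outer normals at $p_3$ of $K_1$ and $K_2$, respectively. Hence
\[
\sqrt3\,v\cdot u\le\beta,\qquad\sqrt3\,w\cdot u\le\gamma.
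\]
The numbers $v\cdot u$ and $w\cdot u$ have positive sum, so they are not both negative. The components of $v'$ and $w'$ orthogonal to $u$ are opposite. Therefore
\[
v'\cdot w'\le(v\cdot u)(w\cdot u)\le\beta\gamma/3,
\]
which proves the claim. The same holds at $p_1$ and $p_2$. But the three scalar products add up to $Q/2>0$, a contradiction.
\end{proof}

\subsection{Disjoint interfaces}

We need the usual Minkowski formula for a capillary hypersurface (compare \cite[Section 2]{JWXZ}). Lemma \ref{l:angle} gives enough regularity for its proof.

\begin{lemma}\label{l:mink}
Suppose that $Z=\emptyset$, that $K_i$ meets $K_j$, $j\neq i$, only when $j\sim i$, and that the hyperplanes $\pi_{ij}$, $j\sim i$, have a common point. Then $D_i=0$.
\end{lemma}

\begin{proof}
Take the common point as the origin. For small $\eps>0$, the set
\[
S^\eps=\partial K_i\cap\bigcap_{j\sim i}\{d_{ij}\le-\eps\}\subset S_i
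\]
is a compact smooth hypersurface, bounded by the boundaries of the disjoint slices $F_j^\eps=K_i\cap\{d_{ij}=-\eps\}$. If $\mu$ is its outer conormal, the divergence theorem gives
\begin{equation}\label{e:div}
(n-1)\Ha(S^\eps)=\lambda_i\int_{S^\eps}x\cdot\nu_i+\sum_{j\sim i}\int_{\partial F_j^\eps}x\cdot\mu.
\end{equation}
By Lemma \ref{l:angle} and compactness, $\nu_i\cdot N_{ij}\to\frac12$ uniformly on $\partial F^\eps_j$ as $\eps\to0$. So $\mu=\frac{\sqrt3}2N_{ij}-\frac12u^\eps+o(1)$ there, where $u^\eps$ is the outer unit normal of the slice. The slices have bounded perimeter and converge to $F_{ij}$, and $x\cdot N_{ij}=-\eps$ on them. Hence
\[
\int_{\partial F_j^\eps}x\cdot\mu=-\frac12\int_{\partial F_j^\eps}x\cdot u^\eps+o(1)\longrightarrow-\frac{n-1}2\Ha(F_{ij}).
\]
Also $\int_{S_i}x\cdot\nu_i=n|E_i|$, because $x\cdot\nu_i=0$ on the interfaces. The limit of \eqref{e:div} is therefore $D_i=0$.
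\end{proof}

\subsection{Proof of Theorem \ref{t:three}}

It is enough to show that all the bubbles are round, since the list is then read off from \eqref{e:vor}. If $Z\ne\emptyset$, or if no bubble has two neighbors, this follows from Proposition \ref{p:HK} and \eqref{e:sum}. By Lemma \ref{l:triangle} the only other possibility, up to relabeling, is
\[
Z=\emptyset,\qquad1\sim2,\qquad1\sim3,\qquad2\not\sim3.
\]

\noindent\emph{Step 1: the end bubbles.} If $\pi_{12}$ and $\pi_{13}$ are parallel, then $K_2$ and $K_3$ lie on opposite sides of the slab $C_1$, and Lemma \ref{l:mink} gives $D_2=D_3=0$. If the hyperplanes meet, the same lemma gives $D_1=0$, so $D_2+D_3=0$ by \eqref{e:sum}. In both cases $E_2$ and $E_3$ are round, by Proposition \ref{p:HK}.

\smallskip\noindent\emph{Step 2: the middle bubble.} Let $R=R_1=R_2$. By Step 1 we can choose coordinates $(x',x_n)$ in which $N_{12}=e_n$ and $F_{12}=\{|x'|\le r,\ x_n=0\}$, with $r=\sqrt3R/2$. By \eqref{e:angle} and \eqref{e:cone}, near a point of $\partial F_{12}$ the wall $S_1$ is the graph of a function $f$ defined for $|x'|>r$. This function extends in a $C^1$ way to $|x'|=r$, where $f=0$ and $Df=-\sqrt3\,x'/r$. The function
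\[
f_0(x')=\sqrt{R^2-|x'|^2}-R/2
\]
has the same value and gradient on $|x'|=r$, and solves the same constant mean curvature equation. Extend $f$ by $f_0$ for $|x'|\le r$. The result is $C^1$, and it is a weak solution because the boundary terms on $|x'|=r$ cancel. By (F3) it is analytic, so it agrees with $f_0$ on both sides. An open piece of $S_1$ thus lies on a sphere, and $E_1$ is round by Lemma \ref{l:round}. \qed

\medskip
Together with Proposition \ref{p:mult}, Theorems \ref{t:two} and \ref{t:three} prove the theorem of the introduction.

\appendix

\section{Lagrange multipliers for convex $k$-bubbles}\label{s:app}

\begin{proof}[Proof of Proposition \ref{p:mult}]
We first check that $\delta V$ is a measure. For the terms $\vf{F_{ij}}$ in \eqref{e:V} this is the divergence theorem. If $K\supset B_r(0)$ is a smooth convex body with mean curvature $H$ and outer normal $\nu$, then $x\cdot\nu\ge r$ on $\partial K$, and
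\[
|\delta\vf{\partial K}(g)|\le\|g\|_\infty\int_{\partial K}H\le\frac{\|g\|_\infty}r\int_{\partial K}H\,x\cdot\nu=\frac{n-1}r\,\Ha(\partial K)\,\|g\|_\infty.
\]
By smooth approximation and (F1), such a bound holds for each $K_i$.

The flow of a divergence-free field preserves volumes, so $\delta V$ vanishes on all divergence-free test fields. By de Rham's theorem, a distribution with this property is a gradient \cite[Chapter I, Proposition 1.1]{Te}. Thus $\delta V(g)=\langle p,\dv g\rangle$ for some distribution $p$. Since $\nabla p$ is a measure, $p$ is a locally integrable function, by mollification and the Poincar\'e inequality. It is locally constant outside $\Gamma$.

The exterior $\R^n\setminus\bigcup_iK_i$ is connected. Indeed, each of its points lies in $k$ open half-spaces missing $K_1,\dots,K_k$, respectively, and as $k\le n$ their intersection contains a ray from that point. So we can normalize $p$ to vanish on the exterior. If $\lambda_i$ is its value on $E_i$, then $\delta V(g)=\sum_i\lambda_i\int_{E_i}\dv g$, which is \eqref{e:stat}.
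\end{proof}

\end{document}
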